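# Identifying who benefits from treatment under unknown interference, with false discovery control

Claude

*Autonomous unpublished manuscript*

**Abstract.** When treating one participant can change the outcomes of others, through a network that nobody has observed, can an experiment still say who was helped by their own treatment? Existing methods with individual-level false discovery rate (FDR) control assume no interference. We show that the answer depends on the direction and number of the spillovers, and not on their strength. If all spillovers are beneficial, as with herd immunity, a fixed threshold rule controls FDR in finite samples with no correction, even when everyone affects everyone. Harmful spillovers have a price, which we determine. With $D\le n^{1-\gamma}$ of them per subject, the number of beneficiaries that is necessary and sufficient for identification has order $\min\{D,\sqrt{D\log n}\}$. If all $n$ subjects may compete with one another, it has order $\sqrt n$. An explicit filter attains these thresholds, and the lower bounds apply to every valid procedure. With no restriction on the spillovers, identification is impossible. We also give guarantees for rules chosen after seeing all the data.

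## 1 Introduction

Duan, Wasserman and Ramdas [8] showed that a randomized experiment can support claims about individual participants. Their procedure reports a set of subjects as having positive treatment effects while controlling the FDR. Its guarantee, like those of later methods [9, 11], requires that no subject's treatment affect another's outcome.

This requirement excludes trials against infectious disease and many experiments in schools, labor markets and online platforms. In such studies the interference network is usually unknown and may be dense. This paper asks when individual claims remain possible there.

### 1.1 An illustrative example

Consider a vaccine trial with 162 cases under placebo and 8 under vaccine. These are the counts in [17]; for illustration, suppose that assignment was by fair coins. Suppose also that infection travels along fixed but unknown routes, and that vaccination can only close routes. One vaccination may then change any number of outcomes.

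We would like to say of each placebo case: *this person would have stayed healthy had they alone been switched to the vaccine.* Theorem 1 shows that the usual estimate $(8+1)/162\approx0.056$ remains valid. At a prespecified FDR level of $0.1$, all 162 claims can be made.

Now consider a job-training program in which a subject finds work exactly when fewer than $n/2$ of the *other* subjects are trained. If exactly $n/2$ subjects are trained, every trainee finds work and no control does. The evidence looks perfect, yet nobody's own training matters. The two examples differ in the direction of the spillovers.

### 1.2 Problem setup

A *population* is a list of functions $y_i:\{0,1\}^n\to\mathbb R$ for $i\in[n]=\{1,\dots,n\}$. We draw an assignment $A\in\{0,1\}^n$ and observe $A$, the outcomes $Y_i=y_i(A)$, and possibly pretreatment covariates. Unless stated otherwise, the $A_i$ are independent fair coins. Random potential outcomes that are independent of $A$ are covered by conditioning.

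Write $a^{i\to s}$ for $a$ with coordinate $i$ set to $s$. The effect of subject $i$'s own treatment [10, 20] is
$$\Delta_i(A)=y_i(A^{i\to1})-y_i(A^{i\to0}).$$
The set of nulls is $\mathcal H_0=\{i:\Delta_i(A)\le0\}$, which may be random. Without interference this is the nonpositive-effect null of [8]. A possibly randomized procedure that reports $\mathcal R\subseteq[n]$ is *valid* over a class of populations if, throughout the class,
$$\mathrm{FDR}=\mathbb E\left[\frac{|\mathcal R\cap\mathcal H_0|}{\max\{|\mathcal R|,1\}}\right]\le\alpha .$$
The level $\alpha\in(0,1)$ is fixed.

Borrowing terms from Manski [15], we call the link $i\to j$, for $i\ne j$, *reinforcing* if $y_j$ is nondecreasing in $a_i$, and *opposing* if it is nonincreasing. An absent link is both. A link of either kind is *monotone*. We study two families of populations.

- In $\mathcal P(D,D_0)$, each subject $j$ has disjoint sets $O_j,Q_j\subseteq[n]\setminus\{j\}$ with $|O_j|\le D$ and $|Q_j|\le D_0$. Links into $j$ from $O_j$ are opposing, those from $Q_j$ are unrestricted, and all others are reinforcing.
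- In $\mathcal P_{\rm src}$, the links leaving each subject are either all reinforcing or all opposing. This includes every population in which all links are opposing.

Thus $\mathcal P(0,0)$ allows arbitrary reinforcing interference, and $\mathcal P(n-1,0)$ allows arbitrary monotone interference. The analyst knows the class, but not the sets $O_j,Q_j$ or the signs. No class limits the size of a spillover.

### 1.3 Related problem: aggregate effects under interference

Sävje, Aronow and Hudgens [20] estimate the expected average of the $\Delta_i(A)$ under unknown interference. They require that the average subject share a source of interference with only $o(n)$ others. Our classes allow every pair to interfere.

Rosenbaum [19] and Choi [7] also avoid assumptions on the network, the latter through monotonicity. They bound aggregate effects relative to a trial in which nobody is treated, which does not isolate a subject's own treatment. Exact tests for particular kinds of effect, such as those of [1], use an observed network. Basse and Airoldi [5] prove impossibility results for average effects under arbitrary interference. To our knowledge, the published literature has no FDR guarantee for the individual effects $\Delta_i(A)$ under unknown interference.

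### 1.4 An overview of our procedure

We flag the treated subjects whose outcomes exceed given thresholds, and count the controls who do the same. We report the flagged subjects if this count, plus an offset, is a small enough fraction of their number. The offset that our proof requires also turns out to be the number of beneficiaries that any method needs.

| Interference allowed | Order of the number of beneficiaries needed |
|---|---|
| Any reinforcing links | $1$, as without interference |
| Also $D\le n^{1-\gamma}$ opposing links per subject, $\gamma>0$ fixed | $1+\min\{D,\sqrt{D\log n}\}$ |
| Also $D_0$ unrestricted links per subject | add $D_0$ |
| All links opposing, or $\mathcal P_{\rm src}$ | $\sqrt n$ |
| Any monotone links | between $\sqrt n$ and $\sqrt{n\log n}$ |
| Unrestricted | identification is impossible |

#### 1.4.1 Related work in testing

Estimating false discoveries by a mirror count is due to Barber and Candès [2], and underlies the masking procedures of [13] and [8]. Masking cannot be carried over to our setting. If $y_j(a)=a_{j+1}$ cyclically, for example, the outcomes reveal every hidden assignment.

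We instead change one assignment at a time, in the spirit of [3], and use the e-value view of the mirror estimate [18]. Our key lemma is a one-sided, smoothed relative of Kane's $O(\sqrt{n\log k})$ bound on the average sensitivity of an intersection of $k$ halfspaces [12]. The lower bounds adapt Talagrand's random monotone formulas [21], together with the idea from hat-guessing games of making all errors occur together [14].

#### 1.4.2 Paper outline

Section 2 presents the filter and its FDR control. Section 3 gives matching lower bounds. Section 4 treats rules chosen from the data, and Section 5 summarizes. Proofs are in the appendices.

## 2 A filter with FDR control under interference

Fix thresholds $t_i\in(-\infty,\infty]$ before assignment. They may depend on covariates, earlier studies or expert judgment. Define
$$\mathcal R^+=\{i:A_i=1,\ Y_i>t_i\},\qquad N=|\{i:A_i=0,\ Y_i>t_i\}|,\qquad V=|\mathcal R^+\cap\mathcal H_0| .$$

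> **Algorithm 1.** *Input:* thresholds $t_i$, level $\alpha$, and constants $\Gamma,c>0$.
> 1. Compute $\mathcal R^+$ and $N$.
> 2. If $\Gamma(N+c)\le\alpha|\mathcal R^+|$, report $\mathcal R^+$. Otherwise report nobody.

The false discovery proportion is at most $\alpha V/\{\Gamma(c+N)\}$. So Algorithm 1 controls FDR whenever
$$\mathbb E\left[\frac{V}{c+N}\right]\le\Gamma. \tag{1}$$

To identify controls who would have benefited, apply the algorithm to $(\mathbf 1-A,-Y)$. The reflected population $-y_i(\mathbf 1-a)$ has the same nulls and the same link directions. Running each arm at level $\alpha/2$ controls the FDR of the union.

### 2.1 Reinforcing interference

Our first result holds for any design. For a probability mass function $\mu$ on $\{0,1\}^n$, let
$$\Gamma(\mu)=\sum_{a\ne\mathbf 1}\ \max_{i:\,a_i=0}\mu(a^{i\to1}).$$
Let $V(u)$ and $N(u)$ denote the counts at the shifted thresholds $t_i+u$.

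**Theorem 1.** *Suppose that all links are reinforcing and $A\sim\mu$. Then*
$$\mathbb E\left[\frac{V}{1+N}\right]\le\Gamma(\mu),\qquad \mathbb E\left[\sup_{u\in\mathbb R}\frac{V(u)}{1+N(u)}\right]\le\Gamma(\mu)\sum_{k=1}^n\frac1k .$$
*Hence Algorithm 1 with $c=1$ and $\Gamma\ge\Gamma(\mu)$ controls FDR at level $\alpha$. If $\Gamma$ is multiplied by $\sum_{k\le n}1/k$, the shift $u$ may be chosen after seeing the data.*

**Remark 1.** Fair coins allow $\Gamma=1$, which gives the familiar estimate $(N+1)/|\mathcal R^+|$. Complete randomization with $n_1$ treated and $n_0$ control subjects has $\Gamma(\mu)=n_1/(n_0+1)$. In an observational study, $\Gamma$ may be any bound on the odds of treatment given the potential outcomes and the other assignments.

Some correction for choosing $u$ is necessary. The uncorrected scan is Selective SeqStep+ [2], which is valid for zero-effect nulls without interference.

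**Proposition 1.** *Take fair coins and $t_i=0$. Consider a procedure that reports a nonempty set whenever some $u$ satisfies $N(u)+1\le\alpha|\mathcal R^+(u)|$. Its worst-case FDR over $\mathcal P(0,0)$ tends to one as $n\to\infty$, even among populations with every $\Delta_i\equiv0$.*

### 2.2 Opposing and unrestricted interference

We return to fair coins. For any population, define
$$\kappa^-=\min\Big\{1+\max_j|Q_j|+\mathbb E\max_j\,(Z_j)_+\Big\},\qquad Z_j=\sum_{i\in O_j}(1-2A_i). \tag{2}$$
The minimum is over all families of disjoint sets $O_j,Q_j\subseteq[n]\setminus\{j\}$ such that links into $j$ from $O_j$ are opposing, and links into $j$ from outside $O_j\cup Q_j$ are reinforcing. Define $\kappa^+$ in the same way, with "opposing" and "reinforcing" exchanged.

**Theorem 2.** *For every population and every $c>0$,*
$$\mathbb E\left[\frac V{c+N}\right]\le1+\frac{\kappa^-}{c}.$$
*Hence, for fixed $\epsilon>0$ and $\kappa\ge\kappa^-$, FDR is at most $\alpha$ if we report $\mathcal R^+$ when*
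$$(1+\epsilon)(N+\kappa/\epsilon)\le\alpha|\mathcal R^+|. \tag{3}$$
*One may take*
$$\kappa=1+D_0+\min\big\{D,\sqrt{2D\log(n+1)}\big\}\ \text{ over }\mathcal P(D,D_0),\qquad \kappa=2+\tfrac12\sqrt n\ \text{ over }\mathcal P_{\rm src}.$$

**Remark 2.** Only links among subjects with $t_i<\infty$ count, because we can condition on the other assignments. Covariates that narrow the pool of candidates therefore reduce the offset.

## 3 Power analysis: how many beneficiaries are needed

We test the necessity of the offset in the most favorable setting without covariates. For $B\subseteq[n]$, let $\mathbb P_B$ refer to the population
$$y_i(a)=a_i\mathbf 1\{i\in B\}.$$
It has no noise and no interference. Every treated member of $B$ succeeds, and nobody else does.

For $\mathcal P(D,D_0)$, where $D,D_0\le n-1$ may depend on $n$, put
$$u_n=1+D_0+\min\{D,\sqrt{D\log n}\},\qquad \ell_n=1+D_0+\min\{D,\sqrt{D\log(en/D)}\}.$$
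Both minima are zero when $D=0$. For $\mathcal P_{\rm src}$, or its subclass with all links opposing, put $u_n=\ell_n=\sqrt n$.

**Theorem 3.** *Consider one of these classes, and let $1\le r_n\le n$.*

*(a) If $r_n/u_n\to\infty$, rule (3) with $\epsilon=1$ and $t_i=1/2$ reports exactly the treated members of $B$ with $\mathbb P_B$-probability tending to one, uniformly over $|B|\ge r_n$.*

*(b) If $r_n/\ell_n\to0$, every sequence of procedures valid over the class satisfies*
$$\limsup_{n\to\infty}\ \min_{|B|\ge r_n}\mathbb P_B(\mathcal R\ne\emptyset)\le\alpha .$$

The value $\alpha$ in (b) is what one gets by ignoring the data and reporting everyone with probability $\alpha$. Since $u_n\asymp\ell_n$ when $D\le n^{1-\gamma}$, the theorem gives all but the last row of the table in Section 1.4.

We next revisit the sparse Gaussian setting of [8]. There $Y_i=\xi_i+\sqrt{2s\log n}\,A_i\mathbf 1\{i\in B\}$, the $\xi_i$ are independent standard normals, and $|B|\approx n^{1-\beta}$ with $0<\beta<1$. Power is the expected fraction of $B$ reported. The procedure of [8] has limiting power $1/2$ if $s>\beta$ and $0$ if $s<\beta$. Protection against opposing links adds a second boundary.

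**Corollary 1.** *Require validity over $\mathcal P(D,0)$, where $D\asymp n^\zeta$ and $0\le\zeta\le1$. If $s>\beta$ and $\beta<1-\zeta/2$, rule (3) with a suitable threshold has power tending to $1/2$, uniformly over $|B|\ge n^{1-\beta}$. If $\beta>1-\zeta/2$, every valid procedure has worst-case power at most $\alpha+o(1)$ over these sets, however large $s$ is.*

Finally, both a restriction on the spillovers and a suitable design are needed.

**Proposition 2.** *(a) With fair coins, a procedure valid over all populations has $\mathbb P(\mathcal R\ne\emptyset)\le2\alpha$ in every population without interference.*

*(b) With complete randomization, a procedure valid whenever all links are opposing has $\mathbb P(\mathcal R\ne\emptyset)\le\alpha$ in every population with no interference and no negative effects.*

Part (b) is an individual-level form of the known fact that dependent designs can confuse spillovers with direct effects [20].

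## 4 Choosing the rule from the data

A *rule* $h$ specifies thresholds for both arms. Its flagged set $\mathcal R_h^+$, mirror count $N_h$ and number of false flags $V_h$ combine the two arms. The list of rules is fixed in advance, but the analyst may choose among them using all the data.

**Theorem 4.** *Suppose that assignment is by fair coins.*

*(a) Let $\bar\kappa\ge\kappa^-+\kappa^+$, $\epsilon>0$ and $\delta\in(0,1)$. Give a countable list of rules positive weights $w_h$ with $\sum_hw_h\le1$. With probability at least $1-\delta$, simultaneously for all $h$,*
$$V_h\le(1+\epsilon)\Big(N_h+\frac{4\bar\kappa}{\epsilon\delta w_h}\Big). \tag{4}$$

*(b) Suppose that all links are monotone, and that there are $K$ rules whose finite thresholds lie in a fixed set of $L$ values. Then*
$$\mathbb E\max_h\,(V_h-N_h)_+\le\Lambda:=2\sqrt{n(2+L\sqrt n)\log(K+1)} .$$

By (a), FDR is at most $\alpha$ if we report the largest $\mathcal R_h^+$ for which the right side of (4) is at most $(\alpha-\delta)|\mathcal R_h^+|$. Take $\epsilon=\delta=1/\log n$. This procedure eventually reports at least as many subjects as any fixed rule for which $N_h/|\mathcal R_h^+|\le\alpha'<\alpha$ and $|\mathcal R_h^+|/(\bar\kappa\log^2n)\to\infty$. For arbitrary monotone links one can take $\bar\kappa=2+2\sqrt{2n\log(n+1)}$.

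By (b), for a fixed $r>0$ we may report any $\mathcal R_h^+$ with $|\mathcal R_h^+|\ge r$ and $N_h/|\mathcal R_h^+|\le\alpha-\Lambda/r$. When $r$ is proportional to $n$ and $L$ is fixed, one can therefore search over $\exp\{o(\sqrt n)\}$ rules with a vanishing loss of level.

## 5 Summary

Individual-level FDR control does not require the absence of interference, or knowledge of the network. For a fixed rule on one arm, reinforcing spillovers cost nothing. Opposing spillovers impose a minimum number of beneficiaries, and an additive offset attains its order.

Three limitations remain. The effects are defined at the assignment that the other subjects actually received. Rules must be fixed or selected from a declared list, which is less flexible than interactive masking. And for $\mathcal P(D,D_0)$ with $D=n^{1-o(1)}$, our upper and lower thresholds can differ by a factor of up to $\sqrt{\log n}$.

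## Appendix A. Proof of error controls

### A.1 Proof of Theorem 1

Let $S(a)=\{j:a_j=0,\ y_j(a)>t_j\}$, so that $N=|S(A)|$. Suppose that $i$ is flagged and null at assignment $a$, and put $b=a^{i\to0}$.

Since $y_i(b)\ge y_i(a)>t_i$, we have $i\in S(b)$. Since all links are reinforcing, $S(b)\setminus\{i\}\subseteq S(a)$. Thus $1+|S(a)|\ge|S(b)|$. The map $(a,i)\mapsto(b,i)$ is injective, so
$$\mathbb E\left[\frac V{1+N}\right]\le\sum_b\sum_{i\in S(b)}\frac{\mu(b^{i\to1})}{|S(b)|}\le\Gamma(\mu).$$

For the second bound, let $s_j(a)=y_j(a)-t_j$ and
$$\rho_i(a)=1+|\{j\ne i:a_j=0,\ s_j(a)\ge s_i(a)\}| .$$
A subject flagged at shift $u$ has $\rho_i(A)\le1+N(u)$. Therefore
$$\sup_u \frac{V(u)}{1+N(u)}\le\sum_{i\in\mathcal H_0}\frac{A_i}{\rho_i(A)}.$$

Let $i$ be treated and null at $a$, and put $b=a^{i\to0}$. Then $s_i(a)\le s_i(b)$, while $s_j(a)\ge s_j(b)$ for $j\ne i$. Hence $\rho_i(a)\ge\rho_i(b)$, and the expectation is at most
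$$\sum_b\sum_{i:\,b_i=0}\frac{\mu(b^{i\to1})}{\rho_i(b)} .$$
At $b$, the control with the $k$th largest score has $\rho_i(b)\ge k$. This gives the bound. The FDR statements follow as in (1). ∎

### A.2 Preliminaries for fair coins

Let $g_j:\{0,1\}^n\to\{0,1\}$ be functions such that $g_j$ does not depend on $a_j$. From here on, $U$ and $N$ are the following functions of the assignment:
$$U(a)=\sum_ja_jg_j(a),\qquad N(a)=\sum_j(1-a_j)g_j(a).$$
Write $\partial_iF(a)=F(a^{i\to1})-F(a^{i\to0})$. Averaging over $A_i$ in the $i$th term shows that, for any function $\Psi$,
$$\mathbb E[(U-N)\Psi]=\frac12\sum_i\mathbb E[g_i\,\partial_i\Psi]. \tag{5}$$

We apply this with $g_j(a)=\mathbf 1\{y_j(a^{j\to0})>t_j\}$. Then $N$ is the mirror count and $V\le U$. Each $g_j$ inherits the monotonicity of $y_j$ in the other coordinates.

**Lemma 1.** *Let $O_j,Q_j\subseteq[n]\setminus\{j\}$ be disjoint. Suppose that $g_j$ is nonincreasing in the coordinates in $O_j$ and nondecreasing in those outside $O_j\cup Q_j$. For $c>0$, let $\phi=1/(c+N)$. Then*
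$$\frac c2\sum_i\mathbb E(\partial_i\phi)_+\le1+\max_j|Q_j|+\mathbb E\max_j(Z_j)_+ .$$

*Proof.* Let $S(a)=\{j:a_j=0,\ g_j(a)=1\}$, and define
$$x_i(a)=|\{j\in S(a):i\in O_j\}|,\qquad z_i(a)=|\{j\in S(a):i\in Q_j\cup\{j\}\}| .$$
Fix $i$ and an assignment $a$ with $a_i=0$. Unprimed quantities are evaluated at $a$, and primed ones at $a^{i\to1}$.

If $i\in O_j$, treating $i$ cannot bring $j$ into $S$. So $x_i'\le x_i$, and clearly $x_i'\le N'$. If $i\notin O_j\cup Q_j\cup\{j\}$, treating $i$ cannot remove $j$ from $S$. So $N-x_i-z_i\le N'-x_i'$.

We claim that
$$c(\phi'-\phi)_+\le x_i\phi-x_i'\phi'+z_i\phi. \tag{6}$$
If $\phi'\le\phi$, the right side is nonnegative because $x_i'\le x_i$. If $\phi'>\phi$, the right side is
$$
\begin{aligned}
(x_i-x_i'+z_i)\phi-x_i'(\phi'-\phi)&\ge(N-N')\phi-N'(\phi'-\phi)\\
&=N\phi-N'\phi'=c(\phi'-\phi),
\end{aligned}
$$
where the last step uses $N\phi=1-c\phi$. This proves (6).

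Multiply (6) by $2^{-n}$, and sum over $i$ and over all $a$ with $a_i=0$. We obtain
$$
\frac c2\sum_i\mathbb E(\partial_i\phi)_+\le\mathbb E\Big[\phi\sum_i\{(1-2A_i)x_i+z_i\}\Big]=\mathbb E\Big[\phi\sum_{j\in S(A)}(Z_j+|Q_j|+1)\Big].
$$
The lemma follows because $\phi\,|S(A)|\le1$. ∎

### A.3 Proof of Theorem 2

Use (5) with $\Psi=\phi$, followed by Lemma 1:
$$\mathbb E[V\phi]\le\mathbb E[U\phi]\le\mathbb E[N\phi]+\frac12\sum_i\mathbb E(\partial_i\phi)_+\le1+\frac{\kappa^-}c .$$
Taking $c=\kappa/\epsilon$ and $\Gamma=1+\epsilon$ in (1) gives (3).

In $\mathcal P(D,D_0)$ we have $Z_j\le D$ and $\mathbb Ee^{\lambda Z_j}\le e^{\lambda^2D/2}$. By Jensen's inequality, for $\lambda>0$,
$$\mathbb E\max_j(Z_j)_+\le\frac{\log(n+1)}\lambda+\frac{\lambda D}2.$$
Optimizing over $\lambda$ gives the first value of $\kappa$.

In $\mathcal P_{\rm src}$, let $O$ be the set of subjects whose outgoing links are all opposing. Take $O_j=O\setminus\{j\}$ and $Q_j=\emptyset$. With $Z=\sum_{i\in O}(1-2A_i)$, we have $Z_j\le Z+1$ and $\mathbb EZ_+=\frac12\mathbb E|Z|\le\frac12\sqrt n$. ∎

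### A.4 Proof of Theorem 4

**Part (a).** Consider the treated arm of one rule. Let $\phi=1/(c+N)$ and $\psi=1/(c+U)$.

Apply Lemma 1 to the functions $g_j(\mathbf 1-a)$. Their monotonicity is reversed, and their mirror count is $U(\mathbf 1-a)$. This gives
$$\frac12\sum_i\mathbb E(-\partial_i\psi)_+\le\frac{\kappa^+}c.$$
Now take $\Psi=(\phi-\psi)_+$ in (5). Since $\partial_i\Psi\le(\partial_i\phi)_++(-\partial_i\psi)_+$, we get
$$\mathbb E\left[\frac{(U-N)_+^2}{(c+N)(c+U)}\right]\le\frac{\bar\kappa}c .$$

With $x=(c+U)/(c+N)$, the integrand is $(x-1)_+^2/x$, which is nondecreasing in $x$. Markov's inequality gives
$$\mathbb P(x\ge1+\epsilon)\le\frac{(1+\epsilon)\bar\kappa}{\epsilon^2c}.$$
Choose $c$ to make this bound equal to $\delta w_h/2$. Outside this event,
$$V\le U\le(1+\epsilon)N+\epsilon c=(1+\epsilon)\Big(N+\frac{2\bar\kappa}{\epsilon\delta w_h}\Big).$$
The control arm follows by the reflection in Section 2, which preserves $\kappa^\pm$. Add the two arms and take a union bound over arms and rules.

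**Part (b).** Consider the treated arm, and add a rule that flags nobody. Let $g_{ih}$ be the indicators for rule $h$, and put $X_h=U_h-N_h$. For $\lambda>0$, let $\pi$ be the probability vector with $\pi_h\propto e^{\lambda X_h}$. Its entropy is at most $\log(K+1)$, so
$$\max_hX_h\le\sum_h\pi_hX_h+\frac{\log(K+1)}\lambda .$$
By (5), the sum on the right has expectation $\frac12\sum_i\mathbb E\sum_hg_{ih}\,\partial_i\pi_h$.

Interpolate linearly between the vectors $X(A^{i\to0})$ and $X(A^{i\to1})$. Along this path, the derivative of $\sum_hg_{ih}\pi_h$ is $\lambda\operatorname{Cov}_{h\sim\pi}(g_{ih},\partial_iX_h)$. As $g_{ih}\in\{0,1\}$, it follows that
$$\sum_hg_{ih}\,\partial_i\pi_h\le\frac\lambda2\max_h|\partial_iX_h|\le\frac\lambda2\Big(2+\sum_{j,t}|\partial_ig_j^t|\Big).$$
Here $g_j^t(a)=\mathbf 1\{y_j(a^{j\to0})>t\}$, and $t$ runs over the $L$ threshold values.

Each $g=g_j^t$ is monotone in coordinate $i$ with some sign $\sigma_i\in\{-1,1\}$. The standard influence bound [16] gives
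$$\sum_i\mathbb E|\partial_ig|=2\,\mathbb E\Big[g\sum_i\sigma_i(2A_i-1)\Big]\le\mathbb E\Big|\sum_i\sigma_i(2A_i-1)\Big|\le\sqrt n .$$
Consequently
$$\mathbb E\max_hX_h\le\frac{\lambda n(2+L\sqrt n)}4+\frac{\log(K+1)}\lambda.$$
The best $\lambda$ gives $\Lambda/2$. The control arm contributes the same amount. ∎

## Appendix B. Proof of power analysis and counterexamples

Call a population a *decoy* if no $y_i$ depends on $a_i$. In a decoy everyone is null, so the FDR equals $\mathbb P(\mathcal R\ne\emptyset)$.

### B.1 A random family of terms

Take $J\ge1$ disjoint blocks of $b$ subjects, an integer $1\le k\le b/2$, and $\lambda\in(0,1]$. Independently declare each $k$-subset of each block to be a *term* with probability
$$p=\frac{\lambda2^k}{J\binom bk}.$$
This is at most one because $\binom bk\ge(b/k)^k\ge2^k$.

Let $W_0$ count the terms with no treated member, and let $W_1$ count those with exactly one. Let $M$ count the subjects who are the only treated member of some term. Thus $M\le W_1$.

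**Lemma 2.** *Put $\theta=(e^{k^2/b}-1)/J$. Over the random terms and fair coins,*
$$\mathbb EW_0=\lambda,\qquad \mathbb E[W_0(W_0-1)]\le\lambda^2(1+\theta),$$
$$\mathbb EW_1=k\lambda,\qquad\operatorname{Var}W_1\le k\lambda+\theta(k\lambda)^2,\qquad\mathbb E(W_1-M)\le\tfrac12k\lambda^2(1+\theta).$$

*Proof.* The two means are immediate. Let $T,T'$ be independent uniform choices among the $J\binom bk$ possible terms, and put $s=|T\cap T'|$. They lie in the same block with probability $1/J$. Given this event and $T$, the mean of $2^s$ is
$$\sum_{C\subseteq T}\mathbb P(C\subseteq T')\le(1+k/b)^k\le e^{k^2/b}.$$
Hence $\mathbb E2^s\le1+\theta$.

For two fixed $k$-sets with overlap $s$:

- neither has a treated member with probability $2^{s-2k}$;
- each has exactly one with probability $\{s+(k-s)^2\}2^{s-2k}\le k^22^{s-2k}$;
- they have the same sole treated member with probability $s2^{s-2k}\le k2^{s-2k}$.

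Multiply by $p^2$ and sum over ordered pairs of distinct sets. The three sums are at most $\lambda^2(1+\theta)$, $k^2\lambda^2(1+\theta)$ and $k\lambda^2(1+\theta)$. The first two are the second factorial moments of $W_0$ and $W_1$. Finally, $W_1-M$ is at most the number of unordered pairs of terms of the third kind. ∎

### B.2 Proof of Theorem 3

**Part (a).** Under $\mathbb P_B$ we have $N=0$ and $|\mathcal R^+|\sim\mathrm{Bin}(|B|,1/2)$. Rule (3) reports $\mathcal R^+$ once $|\mathcal R^+|\ge2\kappa/\alpha$. Since $\kappa=O(u_n)$, the claim follows from Chebyshev's inequality.

**Part (b).** Fix $\eta\in(0,1)$. Note that $\ell_n\to\infty$, because $r_n\ge1$.

*Step 1: a decoy that produces perfect evidence.* We construct a random binary decoy in the class, and a number $m\le n/4$ with $m/r_n\to\infty$. With probability at least $1-21\eta-o(1)$, it will satisfy
$$\text{no control has }Y_i=1,\ \text{ and between }m\text{ and }4m\text{ treated subjects do.} \tag{7}$$
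Subjects outside the blocks below have outcome zero. For $\mathcal P(D,D_0)$, use the first construction if $D_0\ge\min\{D,\sqrt{D\log(en/D)}\}$, and the second otherwise. For the other two classes, use the second with $D=n-1$.

*Unrestricted links.* Take one block of size $b=D_0+1$. Let $f$ be a function of the block's assignment whose values are independent Bernoulli$(\eta)$ variables. Set $y_i(a)=f(a^{i\to0})$ for $i$ in the block.

All controls in the block have the outcome $f(A)$, which is zero with probability $1-\eta$. The treated subjects read $f$ at distinct points, so their number of successes is $\mathrm{Bin}(b,\eta/2)$. Thus (7) holds with $m=b\eta/4$ and probability at least $1-\eta-o(1)$.

*Opposing links.* Use the terms of Section B.1 with
$$b=D+1,\qquad J=\lfloor n/b\rfloor,\qquad\lambda=\eta,\qquad k=\Big\lfloor\min\big\{b/2,\sqrt{b\log(1+\eta J)}\big\}\Big\rfloor .$$
Then $\theta\le\eta$. Moreover,
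$$\log(1+\eta J)\ge\eta\log(1+J)\ge\tfrac\eta4\log(en/D),$$
so $k/\ell_n$ is bounded below by a positive constant for large $n$.

Set $y_i(a)=1$ if some term contains $i$ and has all its *other* members untreated, and $y_i(a)=0$ otherwise. This is a decoy. All its links are opposing, and each outcome depends on at most $D$ assignments.

No control succeeds if $W_0=0$, and the number of treated successes is $M$. By Lemma 2 and the inequalities of Markov and Chebyshev,
$$\mathbb P(W_0\ge1)\le\eta,\qquad\mathbb P\Big(|W_1-k\eta|>\frac{k\eta}4\Big)\le16\eta+\frac{16}{k\eta},\qquad\mathbb P\Big(W_1-M>\frac{k\eta}4\Big)\le4\eta .$$
So (7) holds with $m=k\eta/2$ and the stated probability.

*Step 2: hiding the number of successes.* Let $v=\frac14\log(m/r_n)$, which tends to infinity. Draw $q$ with $\log q$ uniform on $[-2v,-v]$. Given a binary population, keep each outcome function independently with probability $q$, and replace the others by zero. Then relabel the subjects uniformly at random. These operations preserve each of our classes, and they preserve decoys.

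The resulting data are exchangeable. Their law is therefore determined by three counts: treated subjects, treated successes and control successes.

Condition on original data that satisfy (7) with $M$ treated successes. Given $q$, the number that survive is $\mathrm{Bin}(M,q)$. The Barbour–Hall bound [4] states that
$$d_{\rm TV}\{\mathrm{Bin}(M,q),\mathrm{Poi}(Mq)\}\le q,$$
and here $q\le e^{-v}$. Also, $\log(Mq)$ and $\log(mq)$ are uniform on intervals of length $v$ that differ by a shift of at most $\log4$.

Let $\nu$ be the mixture of $\mathrm{Poi}(mq)$ over $q$. The conditional law of the surviving count is then within $e^{-v}+(\log4)/v$ of $\nu$. It follows that the law of the three counts is within total variation distance
$$\mathbb P\{(7)\text{ fails}\}+e^{-v}+\frac{\log4}v \tag{8}$$
of the product of $\mathrm{Bin}(n,1/2)$, $\nu$ and the point mass at zero.

*Step 3: comparison with true responders.* Apply Step 2 to the decoy of Step 1. Apply it also to the population $a_i\mathbf 1\{i\in B_0\}$ with $|B_0|=\lceil3m\rceil$, which satisfies (7) with probability tending to one. By (8), the two resulting data laws are within $21\eta+o(1)$ of each other.

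The first law is a mixture of decoys in the class. A valid procedure therefore reports someone with probability at most $\alpha$ under it.

The second law is a mixture of the laws $\mathbb P_B$. Given $q$, the size $|B|$ is binomial with mean at least $3me^{-2v}=3\sqrt{mr_n}$. Hence $|B|\ge r_n$ with probability tending to one. We conclude that
$$\min_{|B|\ge r_n}\mathbb P_B(\mathcal R\ne\emptyset)\le\alpha+21\eta+o(1).$$
Letting $\eta\downarrow0$ completes the proof. ∎

### B.3 Proof of Corollary 1

For the positive statement, take $\epsilon=1$ and $t_i=\sqrt{2s'\log n}$ with $\beta<s'<s$. Then $\mathbb EN\le n^{1-s'}$ and $\kappa=O(n^{\zeta/2}\sqrt{\log n})$. Both are $o(n^{1-\beta})$. Members of $B$ are flagged independently, each with probability tending to $1/2$. So (3) holds with probability tending to one, and the power tends to $1/2$.

For the negative statement, take any valid procedure. Given binary outcomes $Y_i$, draw independent standard normals $\xi_i$ and run the procedure on $\xi_i+\sqrt{2s\log n}\,Y_i$. This transformation preserves the nulls and the link directions. The resulting randomized procedure is therefore valid on the binary populations used in Section B.2. Apply Theorem 3(b) with $r_n=n^{1-\beta}$, noting that $\ell_n\ge\sqrt D$. Power is at most $\mathbb P(\mathcal R\ne\emptyset)$, which gives the claim. ∎

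### B.4 Proof of Proposition 1

Use Section B.1 with treated and control subjects exchanged, and with $J=1$, $b=k^3$ and $\lambda=\alpha/4$. Let $g_i(a)$ indicate that some term contains $i$ and has all its other members treated. These functions form a decoy with reinforcing links.

If $W_0\ge1$, at least $k$ treated subjects have $g_i=1$. At most $W_1$ controls have $g_i=1$. Since $\theta\to0$ as $k\to\infty$, Lemma 2 gives, for large $k$,
$$\mathbb P(W_0\ge1)\ge\mathbb EW_0-\tfrac12\mathbb E[W_0(W_0-1)]\ge\tfrac34\lambda,\qquad\mathbb P(W_1>2k\lambda)\le\tfrac14\lambda .$$
Call the block *successful* if at least $k$ treated subjects and at most $\alpha k/2$ controls have $g_i=1$. By averaging, we can fix the terms so that the block is successful with probability at least $\alpha/8$.

Take $G$ disjoint blocks of this kind, with large parameters $k_1,\dots,k_G$ satisfying
$$1+\sum_{l'<l}k_{l'}^3\le\alpha k_l/2 .$$
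Set $y_i=(G+1-l)g_i$ in block $l$, and $y_i=0$ outside the blocks. If block $l$ is successful, the shift $u=G-l+1/2$ satisfies
$$N(u)+1\le\alpha k_l\le\alpha|\mathcal R^+(u)|.$$
The blocks are independent, so the FDR is at least $1-(1-\alpha/8)^G$. Any fixed $G$ is possible once $n$ is large enough. ∎

### B.5 Proof of Proposition 2

Let $\tilde y_i(0)$ and $\tilde y_i(1)$ be the potential outcomes of a population without interference.

(a) For $s\in\{0,1\}$, define a decoy by
$$y_i^s(a)=\tilde y_i\Big(\Big(s+\sum_{j\ne i}a_j\Big)\bmod2\Big).$$
Whenever $\sum_ja_j\equiv s\pmod 2$, it produces the same data as the original population. Validity therefore gives $\mathbb P(\mathcal R\ne\emptyset,\ \sum_jA_j\equiv s)\le\alpha$ in the original population. Sum over $s$.

(b) Suppose that $n_1$ subjects are treated, and define a decoy by
$$y_i(a)=\tilde y_i\Big(\mathbf 1\Big\{\sum_{j\ne i}a_j<n_1\Big\}\Big).$$
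Its links are opposing because $\tilde y_i(1)\ge\tilde y_i(0)$. It produces the same data as the original population at every assignment that the design allows. ∎
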